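# Sharp monotonicity of the orthogonal speed, and a Julia–Carathéodory theorem along orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two non-elliptic semigroups in the unit disc with nested Koenigs domains, we prove that the orthogonal speeds satisfy $v^o(t)>\tilde v^o(t)-\frac12$ at every time, and that $\frac12$ is best possible. We also prove that $v^o(t)-\tilde v^o(t)$ has a limit in $[0,+\infty]$, which we identify and which vanishes only when the domains coincide. The limit theorem extends to the iterates of arbitrary semiconjugate self-maps without fixed points. As an application, every self-map with a non-surjective Koenigs function converges to its Denjoy–Wolff point at the rate $O(n^{-1/2})$.

## 1. Introduction

Let $(\phi_t)$ be a non-elliptic continuous semigroup of holomorphic self-maps of $\mathbb D$, with Denjoy–Wolff point $\tau\in\partial\mathbb D$. As in [2], we normalize its Koenigs function by
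$$h(0)=0,\qquad h\circ\phi_t=h+t,$$
and call $\Omega=h(\mathbb D)$ the Koenigs domain. Let $d$ be the hyperbolic distance, normalized by $d(0,r)=\frac12\log\frac{1+r}{1-r}$. The *orthogonal speed* of Bracci [3] is the distance from $0$ to the hyperbolic projection of $\phi_t(0)$ on the diameter $(-\tau,\tau)$. Explicitly,
$$v^o(t)=\frac12\log\left|\frac{\tau+\phi_t(0)}{\tau-\phi_t(0)}\right|.$$
Objects attached to a second semigroup or map carry a tilde.

### Previous results

Bracci [3] asked whether $\Omega\subset\tilde\Omega$ implies $\liminf_{t\to\infty}[v^o(t)-\tilde v^o(t)]>-\infty$. Bracci, Cordella and Kourou [5] proved this with $\limsup$ in place of $\liminf$, and with $\liminf$ under additional geometric hypotheses. Betsakos and Karamanlis [2] answered the question in full by showing that $v^o$ is increasing. Their Theorem 1.4 is, to my knowledge, the best known estimate:
$$\Omega\subset\tilde\Omega\quad\Longrightarrow\quad\liminf_{t\to\infty}\,[v^o(t)-\tilde v^o(t)]\ge-\log2. \tag{1}$$

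### New results

The first theorem improves the constant in (1), holds at every time, and is optimal.

**Theorem 1.** *If $\Omega\subset\tilde\Omega$, then for every $t\ge0$*
$$v^o(t)-\tilde v^o(t)>-\frac12\qquad\text{and}\qquad|\phi_t(0)-\tau|<e\,|\tilde\phi_t(0)-\tilde\tau|.$$
*Neither constant can be improved.*

The second theorem gives exact asymptotics. It requires neither semigroups nor univalence. For a holomorphic $g:\mathbb D\to\mathbb D$ and $\tau,\tilde\tau\in\partial\mathbb D$, put
$$c(g)=\inf_{w\in\mathbb D}\ \frac{1-|g(w)|^2}{|\tilde\tau-g(w)|^2}\cdot\frac{|\tau-w|^2}{1-|w|^2}\in[0,\infty).$$
By the Julia–Wolff–Carathéodory theorem, $c(g)=1/|g'(\tau)|$ if $g$ has angular limit $\tilde\tau$ and a finite angular derivative at $\tau$. Otherwise $c(g)=0$.

**Theorem 2.** *Let $f,\tilde f,g$ be holomorphic self-maps of $\mathbb D$ with $g\circ f=\tilde f\circ g$. Suppose that $f,\tilde f$ have no fixed points in $\mathbb D$, and let $\tau,\tilde\tau$ be their Denjoy–Wolff points. Then for every $w\in\mathbb D$*
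$$\lim_{n\to\infty}\frac{1-f^n(w)/\tau}{1-\tilde f^n(g(w))/\tilde\tau}=c(g).$$
*The same holds as $t\to\infty$ for non-elliptic semigroups satisfying $g\circ\phi_t=\tilde\phi_t\circ g$.*

For non-tangential orbits this is the Julia–Wolff–Carathéodory theorem. The new point is that nothing is assumed about how the orbits approach the boundary. When $\tilde f$ is an automorphism and $g$ is a Koenigs map, the link between extremal rates and the angular derivative of $g$ is known; see [7] and its references.

**Corollary 3.** *If $\Omega\subset\tilde\Omega$, then*
$$\lim_{t\to\infty}[v^o(t)-\tilde v^o(t)]=-\tfrac12\log c(\tilde h^{-1}\circ h)\in[0,+\infty].$$
*The limit is $0$ if and only if $\Omega=\tilde\Omega$.*

Thus the lower limit in (1) is a limit, and the optimal constant in (1) is $0$.

**Corollary 4.** *Let $f$ be a holomorphic self-map of $\mathbb D$ with Denjoy–Wolff point $\tau\in\partial\mathbb D$. Suppose that $h\circ f=h+1$ for some holomorphic $h:\mathbb D\to\mathbb C$ that is not surjective. Then $|f^n(w)-\tau|=O(n^{-1/2})$ for every $w\in\mathbb D$.*

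For semigroups this is a theorem of Betsakos [1], and the exponent is already sharp there. For general maps with non-surjective Koenigs function, Christodoulou and Zarvalis [6] obtained $O(n^{-1/4+\varepsilon})$. They obtained better bounds when the orbits are non-tangential or the Koenigs domain has non-polar boundary.

The idea of comparing harmonic measures of the tail of an orbit comes from [1] and [5]. To reach the sharp constant we use only one side of the tail, together with a new geometric constraint on orbits (Lemma 5). The proof of Theorem 2 is independent of this.

## 2. Half-plane notation

We use standard facts about semigroups and harmonic measure from [4]. The maximum principle is always applied to bounded harmonic functions, with finitely many exceptional boundary points allowed.

Let $\mathbb H$ be the upper half-plane and $C_\tau(w)=i\frac{\tau+w}{\tau-w}$. Then
$$C_\tau(w)+i=\frac{2i}{1-w/\tau},\qquad \operatorname{Im}C_\tau(w)=\frac{1-|w|^2}{|\tau-w|^2}. \tag{2}$$
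In Sections 2–5 we write
$$z_t=x_t+iy_t=C_\tau(\phi_t(0)),\qquad H=h\circ C_\tau^{-1}.$$
Thus $z_0=i$, $H(z_t)=t$, $z_t\to\infty$ and $v^o(t)=\frac12\log|z_t|$. The inequalities of Theorem 1 become
$$|\tilde z_t|<e|z_t|,\qquad|\tilde z_t+i|<e|z_t+i|. \tag{3}$$

The generator of the semigroup in $\mathbb H$ is $1/H'$. By Wolff's lemma its imaginary part is non-negative, so there are two cases.

* In the *degenerate* case $H'$ is a real constant, and the orbit is a horizontal ray.
* Otherwise $\operatorname{Im}H'<0$. Then $y_t$ is strictly increasing, and $\operatorname{Im}H$ is strictly decreasing from left to right on each horizontal line.

## 3. Orbits and quadratrices

For $\zeta\in\mathbb H$ and $s\in\mathbb R$, with arguments taken in $(0,\pi)$, put
$$A_s(\zeta)=\frac{\arg(\zeta-s)}{\operatorname{Im}\zeta}=\int_{-\infty}^s\frac{d\sigma}{|\zeta-\sigma|^2},\qquad A=A_0.$$
Each $A_s$ is strictly decreasing in $\operatorname{Re}\zeta$ and in $\operatorname{Im}\zeta$. The level curves of $A$ are quadratrices of Hippias.

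**Lemma 5.** *In the non-degenerate case, if $0<u<t$ and $x_u\ge0$, then $A(z_t)\le A(z_u)$.*

*Proof.* Suppose that $A(z_t)>A(z_u)$. Since $y_t>y_u$, this forces $x_t<x_u$. Choose $\lambda\in(0,1)$ with $y_u=(1-\lambda)+\lambda y_t$, and define
$$\Lambda[F]=(1-\lambda)F(i)+\lambda F(z_t)-F(z_u).$$
This functional annihilates constants and $\operatorname{Im}\zeta$. We claim that
$$\Lambda[\arg(\zeta-s)]>0\qquad\text{for all }s\in\mathbb R. \tag{4}$$

*Case $s\le0$.* The derivative of $\Delta(s)=A_s(z_t)-A_s(z_u)$ has the sign of $|z_u-s|^2-|z_t-s|^2$, a strictly decreasing affine function of $s$. So $\Delta$ first increases and then decreases. Since $\Delta(-\infty)=0$ and $\Delta(0)>0$, we get $\Delta>0$ on $(-\infty,0]$. Also $A_s(i)>A_s(z_u)$, because $x_u\ge0$ and $y_u>1$. Hence
$$(1-\lambda)A_s(i)+\lambda y_tA_s(z_t)>y_uA_s(z_u),$$
which is (4).

*Case $0<s<x_u$.* Here $\arg(i-s)>\pi/2>\arg(z_u-s)$, and $\arg(z_t-s)>\arg(x_u+iy_t-s)>\arg(z_u-s)$. This gives (4).

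*Case $s\ge x_u$.* The function $\chi(\eta)=\arg(x_u+i\eta-s)$ is convex for $\eta>0$. We have $\arg(i-s)\ge\chi(1)$, $\arg(z_t-s)>\chi(y_t)$ and $\arg(z_u-s)=\chi(y_u)$. Again (4) follows.

We also have
$$\Lambda[-\tfrac12\operatorname{Im}(\zeta^2)]=x_uy_u-\lambda x_ty_t>x_u(y_u-\lambda y_t)\ge0. \tag{5}$$
The Nevanlinna representation of $-H'$ gives
$$H'(\zeta)=\gamma-\beta\zeta+\int_{\mathbb R}\Big(\frac1{\zeta-s}+\frac s{1+s^2}\Big)d\mu(s),$$
where $\gamma\in\mathbb R$, $\beta\ge0$, $\mu\ge0$, and $\beta,\mu$ are not both zero. Integrate from $i$, take imaginary parts and apply $\Lambda$. By (4) and (5),
$$\Lambda[\operatorname{Im}H]=\beta\,\Lambda[-\tfrac12\operatorname{Im}(\zeta^2)]+\int\Lambda[\arg(\zeta-s)]\,d\mu(s)>0.$$
This is impossible, since $H$ is real at $i$, $z_u$ and $z_t$. ∎

## 4. One-sided harmonic measure

Fix $t>0$. Write $z=z_t=x+iy$, $r=|z|$ and $\Gamma=\{z_s:s\ge t\}$. Note that $y\ge1$.

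Let $\omega^+_\Omega$ be the harmonic measure of the *upper side* of the slit $[t,\infty)$ in $\Omega\setminus[t,\infty)$, and put $W=\omega_\Omega^+\circ H$. Then $W$ is the harmonic measure in $\mathbb H\setminus\Gamma$ of the left side of $\Gamma$, where $\Gamma$ is oriented towards $\infty$. Domain monotonicity gives
$$\Omega\subset\tilde\Omega\quad\Longrightarrow\quad W(i)\le\tilde W(i). \tag{6}$$
The maximum principle gives $\omega_\Omega^+(w)\le1-\frac1{2\pi}\arg(w-t)$, with the argument in $(0,2\pi)$. Therefore
$$W(\zeta)\le\tfrac12\qquad\text{if }\zeta\notin\Gamma\text{ and }\operatorname{Im}H(\zeta)\le0. \tag{7}$$

### Comparison with horizontal rays

Let $R_\pm=\{z\pm s:s\ge0\}$. Let $W_+$ be the harmonic measure of the upper side of $R_+$ in $\mathbb H\setminus R_+$. Let $W_-$ be that of the lower side of $R_-$ in $\mathbb H\setminus R_-$. In the non-degenerate case,
$$W_+(i)\le W(i)\le W_-(i). \tag{8}$$

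Indeed, $\Gamma$ splits $\{\operatorname{Im}\zeta>y\}$ into a left part $E_-$ and a right part $E_+$, with $\partial E_\pm=\Gamma\cup R_\pm$. The domain $\mathbb H\setminus\overline{E_+}$ is bounded by $\mathbb R$ and the lower side of $R_+$, where $W_+=0$, and by the left side of $\Gamma$, where $W=1$. So $W_+\le W$ in this domain. Similarly, $\mathbb H\setminus\overline{E_-}$ is bounded by $\mathbb R$ and the right side of $\Gamma$, where $W=0$, and by the lower side of $R_-$, where $W_-=1$. This proves (8). In the degenerate case with $x>0$ we have $\Gamma=R_+$ and $W=W_+$.

The Schwarz–Christoffel map $\xi\mapsto1+\xi+\log\xi$ takes $\mathbb H$ conformally onto $\mathbb H\setminus(i\pi+(-\infty,0])$. It sends $(-\infty,-1)$ to the upper side of the slit and $(-1,0)$ to the lower side. Composing with $\zeta\mapsto\frac\pi y(x-\bar\zeta)$ and $\zeta\mapsto\frac\pi y(\zeta-x)$, respectively, we obtain
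$$\pi W_+(i)=\arg(1+\xi),\qquad\text{where }\ 1+\xi+\log\xi=\tfrac\pi y(x+i), \tag{9}$$
$$\pi W_-(i)=\arg\frac{\xi}{1+\xi},\qquad\text{where }\ 1+\xi+\log\xi=\tfrac\pi y(-x+i). \tag{10}$$

### The lower bound

**Lemma 6.** *If $x\ge2y$, there is $S>1$ such that*
$$\pi W(i)\ge\arcsin\frac1S,\qquad S\le r,\qquad S+\frac1e\le|z+i|.$$

*Proof.* Write $\xi=p+iq$ in (9), so that
$$1+p+\log|\xi|=\frac{\pi x}y\ge2\pi,\qquad q+\arg\xi=\frac\pi y.$$
In particular $0<q<\pi$. The function $1+p+\frac12\log(p^2+\pi^2)$ is increasing on $\mathbb R$, and is less than $6.2$ at $p=3.6$. Hence $p>3.6$. Since $\log3.6>1.28>1+1/3.6$, we get
$$\kappa:=\frac1\pi\Big(\log p-1-\frac1p\Big)>0.$$

Put $T=(1+p)/q$ and $S=\sqrt{1+T^2}$. Then $\pi W(i)\ge\pi W_+(i)=\arcsin(1/S)$. From $\arg\xi\le q/p$ we get $1/q\le\frac y\pi(1+1/p)$. Together with $|\xi|\ge p$, this gives
$$T\le\frac y\pi\Big(p+2+\frac1p\Big)\le x-y\kappa. \tag{11}$$
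Thus $S^2\le1+x^2\le r^2$.

For the last inequality, $S\le1+T$ and $2/e+e^{-2}<1$ give
$$(S+1/e)^2\le T^2+2T/e+2.$$
By (11) and $y\ge1$,
$$|z+i|^2=x^2+(y+1)^2\ge T^2+2T\kappa+2y+2.$$
It therefore suffices to show that $T(1/e-\kappa)\le y$. This is clear if $\kappa\ge1/e$. Otherwise, (11) and $\pi/e+1+1/p<5/2$ give
$$T\Big(\frac1e-\kappa\Big)\le\frac y{\pi^2}(p+3)\Big(\frac52-\log p\Big)\le\frac y{\pi^2}\Big(e^{3/2}+\frac92\Big)<y.$$
Here we used $\max_{p>0}p(\frac52-\log p)=e^{3/2}<\frac92$ and $\log p>1$. ∎

### The upper bound

**Lemma 7.** *If $y\ge3$, then $\pi W(i)<\arcsin(e/r)$.*

*Proof.* Since $y>1$, we are in the non-degenerate case.

**Case $x<0$.** Write $\xi=\rho e^{i\varphi}$ in (10). Then $\varphi+\rho\sin\varphi=\pi/y$, so $\varphi<\pi/2$ and $y\sin\varphi\le\pi/(1+\rho)$. Moreover,
$$0<\pi|x|/y\le1+\rho+\log\rho\le2\rho.$$
Hence $\rho>1/4$ and $r/y\le\sqrt{1+\rho^2}\le|1+\xi|$. The angle $b=\pi W_-(i)$ lies in $(0,\pi/2)$ and satisfies $\sin b=\sin\varphi/|1+\xi|$. Thus
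$$r\sin b\le y\sin\varphi<4\pi/5<e,$$
and (8) finishes this case.

**Case $x\ge0$.** Put $\alpha=\arg z\in(0,\pi/2]$, $\sigma=\alpha/\sin\alpha$, and
$$a=A(z)=\alpha/y=\sigma/r\le\pi/6.$$
The domain $D=\{\zeta\in\mathbb H:A(\zeta)>a\}$ contains $i$. By Lemma 5 it does not meet $\Gamma$. Its boundary in $\mathbb H$ is the quadratrix
$$Q(\eta)=\eta\cot(a\eta)+i\eta,\qquad0<\eta<\pi/a.$$
Here $Q(y)=z$, and $\operatorname{Re}Q$ is strictly decreasing.

*Step 1: $W(Q(\eta))\le\frac12$ for $0<\eta<y$.*

The maximum principle in the strip $0<\operatorname{Im}\zeta<y$ gives $W(\zeta)\le\operatorname{Im}\zeta/y$. This settles $\eta\le1$.

If $1<\eta<y$, choose $u\in(0,t)$ with $y_u=\eta$. If $x_u>\operatorname{Re}Q(\eta)$, then $x_u>x\ge0$ and $A(z_u)<a=A(z_t)$, contrary to Lemma 5. So $x_u\le\operatorname{Re}Q(\eta)$. Hence $\operatorname{Im}H(Q(\eta))\le\operatorname{Im}H(z_u)=0$, and (7) applies.

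*Step 2: a harmonic majorant.*

Let $\Phi(\zeta)=a\zeta e^{1-a\zeta}$. On $D$ we have $\arg\Phi=\arg\zeta-a\operatorname{Im}\zeta\in(0,\pi)$, so $\Phi(D)\subset\mathbb H$. With $\theta=a\eta$,
$$\Phi(Q(\eta))=\frac\theta{\sin\theta}\,e^{1-\theta\cot\theta},$$
which increases strictly from $1$ to $\infty$. In particular $\Phi(z)=\sigma e^{1-\alpha\cot\alpha}$. Using principal arguments, define
$$M(\zeta)=-\frac1{2\pi}\left[\arg\big(1-\Phi(\zeta)\big)+\arg\Big(1-\frac{\Phi(\zeta)}{\Phi(z)}\Big)\right].$$
This function is positive, bounded and harmonic in $D$. Its boundary value at $Q(\eta)$ is $\frac12$ for $\eta<y$ and $1$ for $\eta>y$. Since $W\le1$ and $W$ vanishes on $\mathbb R$, Step 1 gives $W\le M$ in $D$. At $\zeta=i$ this reads
$$\pi W(i)\le\tfrac12\big(\psi(m_1)+\psi(m_2)\big),\qquad m_1=\frac er\,\sigma,\quad m_2=\frac er\,e^{\alpha\cot\alpha-1},$$
where
$$\psi(m)=-\arg(1-ime^{-ia})=a+\arctan\frac{m-\sin a}{\cos a}.$$

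*Step 3: the estimate.*

Put $u_j=\alpha^2/(j\pi)^2$. The product for the sine and the partial fraction expansion of the cotangent give
$$\log\sigma=-\sum_{j\ge1}\log(1-u_j)\le\sum_{j\ge1}\frac{u_j}{1-u_j}=\frac{1-\alpha\cot\alpha}2.$$
Since $1<\sigma\le\pi/2<(1+\sqrt5)/2$, we have
$$\sigma+\sigma^{-2}-2=\sigma^{-2}(\sigma-1)(\sigma^2-\sigma-1)<0.$$
Therefore
$$m_0:=\frac{m_1+m_2}2\le\frac er\cdot\frac{\sigma+\sigma^{-2}}2<\frac er<1.$$
Also $m_0\ge m_1/2=ea/2>\sin a$.

For $b\ge0$, the function $s\mapsto\arctan(b+s)+\arctan(b-s)$ is even and non-increasing on $[0,\infty)$. Hence $\frac12(\psi(m_1)+\psi(m_2))\le\psi(m_0)$. Finally, $|\arg(1-w)|\le\arcsin|w|$ for $|w|<1$. So
$$\pi W(i)\le\psi(m_0)\le\arcsin m_0<\arcsin(e/r).\qquad∎$$

## 5. Proof of Theorem 1

### The inequalities

The case $t=0$ is trivial. Fix $t>0$ and use the notation of Section 4 for both semigroups. Conjugating both by $\zeta\mapsto-\bar\zeta$ reflects both Koenigs domains in $\mathbb R$ and leaves (3) unchanged. So we may assume that $x\ge0$.

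The map $\tilde H^{-1}\circ H$ fixes $i$ and sends $z$ to $\tilde z$. Since $\cosh2d(i,\zeta)=(|\zeta|^2+1)/(2\operatorname{Im}\zeta)$, the Schwarz–Pick lemma gives
$$\frac{\tilde r^2+1}{\tilde y}\le\frac{r^2+1}y,\qquad\text{equivalently}\qquad\frac{|\tilde z+i|^2}{\tilde y}\le\frac{|z+i|^2}y. \tag{12}$$
Suppose that (3) fails. By (12) and $r\ge y\ge1$, one of the following holds:

* (a) $\tilde r\ge er$, and then $\tilde y\ge(e^2r^2+1)/(r^2+1)>3$;
* (b) $|\tilde z+i|\ge e|z+i|$, and then $\tilde y\ge e^2y>3$.

If $x<2y$, then $1\le r<\sqrt5\,y$, so $r+1/r\le6y/\sqrt5$. By (12),
$$\tilde y\le\tilde r<\frac{\tilde r^2+1}{\tilde y}\le\frac6{\sqrt5}\,r<6y.$$
As $6/\sqrt5<e$ and $6<e^2$, this excludes both (a) and (b).

Hence $x\ge2y$. Apply Lemma 6 to the first semigroup and Lemma 7 to the second. With (6), we get
$$\arcsin(1/S)\le\pi W(i)\le\pi\tilde W(i)<\arcsin(e/\tilde r).$$
Thus $\tilde r<eS\le er$, and $|\tilde z+i|\le\tilde r+1<e(S+1/e)\le e|z+i|$. This contradiction proves (3).

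### Sharpness

The functions $\log\zeta$ and $\log\zeta-\zeta$ map $\mathbb H$ conformally onto, respectively,
$$\Sigma=\{0<\operatorname{Im}w<\pi\}\quad\text{and}\quad\tilde\Sigma=\{\operatorname{Im}w<\pi\}\setminus(-\infty,-1].$$
Let $F=\exp$ and $\tilde F$ be their inverses. We have $\Sigma\subset\tilde\Sigma$, and both domains are invariant under positive translations. These translations induce semigroups in $\mathbb H$ with Denjoy–Wolff point $\infty$.

For small $\varepsilon>0$ put $w_0=\log\varepsilon+i\varepsilon$ and $t=-1-\log\varepsilon$. Take $\Omega=\Sigma-w_0$ and $\tilde\Omega=\tilde\Sigma-w_0$. In our normalization,
$$z_t=\frac{F(-1+i\varepsilon)-\operatorname{Re}F(w_0)}{\operatorname{Im}F(w_0)},\qquad\tilde z_t=\frac{\tilde F(-1+i\varepsilon)-\operatorname{Re}\tilde F(w_0)}{\operatorname{Im}\tilde F(w_0)}.$$
As $\varepsilon\to0$, we have $F(-1+i\varepsilon)\to1/e$ and $\tilde F(-1+i\varepsilon)\to1$.

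Moreover $F(w_0)\to0$ and $\tilde F(w_0)=L(F(w_0))$, where $L$ is the local inverse of $\zeta e^{-\zeta}$ at $0$. The function $L$ has real Taylor coefficients, with $L(0)=0$ and $L'(0)=1$. So $\tilde F(w_0)\to0$ and $\operatorname{Im}\tilde F(w_0)/\operatorname{Im}F(w_0)\to1$.

Therefore $z_t\to\infty$ and $\tilde z_t/z_t\to e$. Both inequalities in (3) are thus sharp. ∎

## 6. Proofs of Theorem 2 and Corollary 3

We use Harnack's inequality in the form $u(\zeta)\le e^{2d(\zeta,\zeta')}u(\zeta')$, for $u$ positive and harmonic in $\mathbb H$. The key lemma says that an orbit cannot travel a long way horizontally and come back without gaining height.

**Lemma 8.** *Let $f:\mathbb H\to\mathbb H$ be holomorphic with Denjoy–Wolff point $\infty$. Let $z_j=x_j+iy_j=f^j(z_0)$ and $K\ge e^{2d(z_0,z_1)}$. If $k\le n\le m$, then the distance from $x_n$ to the interval with endpoints $x_k,x_m$ is at most $18Ky_m$.*

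*Proof.* By Wolff's lemma, $p(\zeta)=f(\zeta)-\zeta$ has non-negative imaginary part. If $p$ is a real constant, then $(x_j)$ is monotone and there is nothing to prove. Otherwise $u=\arg p$ is harmonic with values in $(0,\pi)$. It is the Poisson integral of a function $u^*:\mathbb R\to[0,\pi]$.

Let $I$ be the open interval between $x_n$ and the nearest point of the interval with endpoints $x_k,x_m$. Put $\ell=|I|$, $Y=y_m$ and $\delta=1/(8K)$. The polygonal path through $z_k,\dots,z_m$ has non-decreasing height, at most $Y$. It crosses each vertical line over $I$ in both directions.

The edge $[z_j,z_{j+1}]$ has direction $u(z_j)$. Call it *steep* if $\delta\le u(z_j)\le\pi-\delta$. The horizontal projections of the steep edges have total length at most $Y\cot\delta\le8KY$. Let $E$ be the part of $I$ that they do not cover. Then
$$|E|\ge\ell-8KY. \tag{13}$$

Let $x\in E$. Some edge with $u(z_j)<\delta$ contains a point $x+i\eta$, with $0<\eta\le Y$. Hyperbolic discs are convex, so
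$$d(z_j,x+i\eta)\le d(z_j,z_{j+1})\le d(z_0,z_1).$$
Harnack's inequality gives $u(x+i\eta)\le K\delta=1/8$. On $J_x=(x-\eta,x+\eta)$, the Poisson kernel of $x+i\eta$ is at least $1/(\pi|J_x|)$. Hence
$$\int_{J_x}u^*\le\frac\pi8|J_x|.$$

Every compact subset of $E$ is covered by finitely many intervals $J_x$. In a minimal such cover no point belongs to three intervals. All the $J_x$ lie in an interval of length $\ell+2Y$. It follows that
$$\int_Eu^*\le\frac\pi4(\ell+2Y).$$
The edges crossing in the other direction give the same bound for $\int_E(\pi-u^*)$. Adding the two bounds yields $|E|\le\ell/2+Y$. By (13), $\ell\le(16K+2)Y\le18KY$. ∎

We also need a theorem of FitzGerald, Rodin and Warschawski [8]: the harmonic measure at $0$ of a continuum $E\subset\mathbb D\setminus\{0\}$, relative to $\mathbb D\setminus E$, is at least $\frac1\pi\arcsin(\frac12\operatorname{diam}E)$. Consequently,
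$$\min_Eu\le\frac{2\pi\, u(0)}{\operatorname{diam}E}$$
for every positive harmonic $u$ in $\mathbb D$. This inequality is trivially true also when $0\in E$.

The map $\zeta\mapsto(\zeta-iR)/(\zeta+iR)$ multiplies distances in $\mathbb H\cap\{|\zeta|\le2R\}$ by at least $2/(9R)$. So if $E$ is a continuum in that set with $\operatorname{diam}E\ge\delta R$, and $u$ is positive and harmonic in $\mathbb H$, then
$$\min_Eu\le\frac{9\pi}\delta\,u(iR). \tag{14}$$

*Proof of Theorem 2.* Put
$$G=C_{\tilde\tau}\circ g\circ C_\tau^{-1},\qquad z_n=C_\tau(f^n(w)),\qquad\tilde z_n=G(z_n).$$
Both sequences are orbits of self-maps of $\mathbb H$ with Denjoy–Wolff point $\infty$. By the Schwarz–Pick lemma, all their hyperbolic steps are at most $d(z_0,z_1)$. Put $K=e^{2d(z_0,z_1)}$.

By (2), $c=c(g)=\inf\operatorname{Im}G(\zeta)/\operatorname{Im}\zeta$. So $P(\zeta)=G(\zeta)-c\zeta$ has non-negative imaginary part. By the Julia–Wolff–Carathéodory theorem, $P(\zeta)/\zeta\to0$ as $\zeta\to\infty$ non-tangentially. By (2), the quotient in the theorem equals $(\tilde z_n+i)/(z_n+i)$. It therefore suffices to prove that
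$$P(z_n)/z_n\to0. \tag{15}$$

This is clear if $P$ is constant. Otherwise $P(\mathbb H)\subset\mathbb H$, and $u=\operatorname{Re}\sqrt{-iP}$ is a positive harmonic function with $u^2\le|P|\le2u^2$. In particular $u(iR)=o(\sqrt R)$ as $R\to\infty$.

Fix $\delta\in(0,\frac12)$. Along the indices with $y_n\ge\delta|z_n|$, (15) holds by non-tangential convergence. Consider then a large $n$ with $y_n<\delta R$, where $R=|z_n|$.

Starting at $z_n$, follow the polygonal path through $(z_j)$ backwards, and then separately forwards, until it first meets the circle $|\zeta-z_n|=\delta R$. This is possible because $z_0$ lies outside the circle and $z_j\to\infty$. We obtain two continua to which (14) applies.

Every point of either continuum lies on an edge that has a vertex in the same continuum. By Harnack's inequality, each continuum therefore contains a vertex at which $u\le9\pi K\delta^{-1}u(iR)=o(\sqrt R)$. So for large $n$ there are $k\le n\le m$ with
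$$|z_j-z_n|\le\delta R,\qquad|P(z_j)|\le\delta R\qquad(j=k,m).$$

Put $Y=(2c+1)\delta R$. Then
$$|\tilde x_k-cx_n|\le Y,\qquad|\tilde x_m-cx_n|\le Y,\qquad\tilde y_m=cy_m+\operatorname{Im}P(z_m)\le Y.$$
Lemma 8, applied to the orbit $(\tilde z_j)$, gives
$$|\operatorname{Re}P(z_n)|=|\tilde x_n-cx_n|\le(18K+1)Y.$$
Also $0\le\operatorname{Im}P(z_n)\le\tilde y_n\le\tilde y_m\le Y$. Altogether,
$$\limsup_{n\to\infty}|P(z_n)/z_n|\le20K(2c+1)\delta.$$
Letting $\delta\to0$ proves (15).

For semigroups, apply (15) to $\phi_1$ and $\tilde\phi_1$, and put $z_t=C_\tau(\phi_t(w))$. If $n\le t\le n+1$, then $d(z_t,z_n)\le B:=\max_{0\le s\le1}d(z_s,z_0)$. In $\mathbb H$ we have $\big|\log|\zeta/\zeta'|\big|\le2d(\zeta,\zeta')$. For non-constant $P$, the Schwarz–Pick lemma then gives $|P(z_t)/z_t|\le e^{4B}|P(z_n)/z_n|\to0$. ∎

*Proof of Corollary 3.* The map $g=\tilde h^{-1}\circ h$ intertwines the two semigroups and fixes $0$. By Theorem 2, $\tilde z_t/z_t\to c=c(g)$, which gives the stated limit. Since $G(i)=i$, we have $P(i)=(1-c)i$, so $c\le1$.

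If $c=1$, then $P\equiv0$ by the open mapping theorem. So $G$ is the identity and $\Omega=\tilde\Omega$. Conversely, if $\Omega=\tilde\Omega$, then $G$ is an automorphism fixing $i$. It also fixes $\infty$, since it maps $z_t$ to $\tilde z_t$. So $G$ is the identity and $c=1$. ∎

**Remark.** Theorem 1 has no analogue in the generality of Theorem 2, whatever the constant. For $R>0$ consider the self-maps of $\mathbb H$
$$f(\zeta)=\zeta+\frac{R^2+1}{R-\zeta},\qquad\tilde f(\zeta)=\zeta-\frac{R^2+1}{4\zeta},\qquad G=\frac{f-R}2.$$
Then $G\circ f=\tilde f\circ G$ and $G(i)=i$. But $f(i)=R+2i$ and $\tilde f(i)=i(R^2+5)/4$, so $|\tilde f(i)/f(i)|\to\infty$ as $R\to\infty$.

## 7. Proof of Corollary 4

Adding a constant to $h$, we may assume that it omits $0$. Since $h\circ f^k=h+k$, it takes its values in
$$X=\mathbb C\setminus\{0,-1,-2,\dots\}.$$
Up to translation, this is the extremal domain considered in [6].

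**A model map.** Let $\Pi:\mathbb D\to X$ be the universal covering with $\Pi(0)=1$ and $\Pi'(0)>0$. Let $\Psi$ be the branch of $\Pi^{-1}$ on the right half-plane with $\Psi(1)=0$. By uniqueness, both maps commute with complex conjugation. Hence $\Psi$ maps $(0,\infty)$ increasingly onto $(-1,1)$.

Since $X+1\subset X$, there is a holomorphic $\tilde f:\mathbb D\to\mathbb D$ with $\Pi\circ\tilde f=\Pi+1$ and $\tilde f(0)=\Psi(2)$. Uniqueness of lifts gives $\tilde f(\Psi(\zeta))=\Psi(\zeta+1)$. Thus $\rho_n:=\tilde f^n(0)=\Psi(n+1)$ increases to $1$. So $\tilde f$ has no fixed point in $\mathbb D$, and its Denjoy–Wolff point is $1$.

**Its rate.** The entire function $\cosh(\pi\sqrt\zeta)$ takes the values $\pm1$ only at the points $-k^2$, $k=0,1,2,\dots$. So $F=\cosh(\pi\sqrt\Pi)$ omits $\pm1$ in $\mathbb D$. Schottky's theorem gives a constant $C$ with $\log|F(\zeta)|\le C/(1-|\zeta|)$. At $\zeta=\rho_n$ this yields
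$$\pi\sqrt{n+1}-\log2\le\frac C{1-\rho_n}.$$
Hence $1-\rho_n=O(n^{-1/2})$. Every orbit of $\tilde f$ stays at bounded hyperbolic distance from $(\rho_n)$. Therefore
$$|1-\tilde f^n(\zeta)|=O(n^{-1/2})\qquad\text{for each }\zeta\in\mathbb D. \tag{16}$$

**Transfer to $f$.** Join $w$ to $f(w)$ by a path $\gamma$. Replacing $w$ and $\gamma$ by their images under a high iterate of $f$, we may assume that $h(\gamma)$ lies in the right half-plane. Let $g:\mathbb D\to\mathbb D$ be the lift of $h$ with $g(w)=\Psi(h(w))$. Then $g=\Psi\circ h$ along $\gamma$, so
$$g(f(w))=\Psi(h(w)+1)=\tilde f(g(w)).$$
The maps $g\circ f$ and $\tilde f\circ g$ are lifts of $h+1$ that agree at $w$, so they coincide. Since $c(g)<\infty$, Theorem 2 and (16) give $|f^n(w)-\tau|=O(n^{-1/2})$. ∎
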